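\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNoNum}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\link}{link}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hierarchical models of Markov width four]{Hierarchical models of Markov width four and the degrees predicted by Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex $\Delta$ defines a binary hierarchical model, whose Markov bases generate a toric ideal. This ideal is quadratic exactly when $\Delta$ is decomposable. We settle the next case in all dimensions: the complexes of Markov width at most four are characterized both by excluded minors and by a recursive construction. For one-dimensional complexes this is a theorem of Kr\'al', Norine and Pangr\'ac.

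We then determine when the Betti diagram of the Stanley-Reisner ideal gives the complete list of Markov degrees, for all binary graphical models and for all binary models containing every two-way interaction. In particular we classify the models generated in a single degree, which solves a problem of Petrovi\'c and Stokes.
\end{abstract}

\maketitle

\section{Introduction}

A Markov basis is a set of moves connecting all contingency tables with given sufficient statistics. Diaconis and Sturmfels \cite{DS} showed that such sets are the binomial generating sets of a toric ideal. Since then a basic task of algebraic statistics has been to recognize the models for which small moves suffice.

In a hierarchical model the sufficient statistics are the margins indexed by the faces of a simplicial complex $\Delta$. The undirected graphical models are those for which $\Delta$ is flag, that is, the clique complex of a graph. Throughout, all variables are binary and every vertex is a face. The degrees of the minimal generators of the toric ideal $I_{M(\Delta)}$ are the \emph{Markov degrees} of $\Delta$, and the largest is its \emph{Markov width}.

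The width is at most two exactly for the decomposable complexes, the clique complexes of chordal graphs \cite{Dobra,GMS}. In all other cases it is at least four. Develin and Sullivant \cite{DevS} asked which one-dimensional complexes have width four. Kr\'al', Norine and Pangr\'ac \cite{KNP} proved that in dimension one the width is at most four if and only if there is no $K_4$-minor. In higher dimension there are methods for gluing Markov bases \cite{DobS,EKS,HS}, and the unimodular models have been classified \cite{BS,BO}. To our knowledge no characterization of width four was known, even for graphical models. Our main result provides one.

\begin{thmNoNum}[Theorem~\ref{thm:main}]
For a simplicial complex $\Delta$ the following are equivalent.
\begin{enumerate}[(a)]
\item The Markov width of $\Delta$ is at most four.
\item $I_{M(\Delta)}$ is generated in degrees $2$ and $4$.
\item No sequence of vertex deletions and edge contractions turns $\Delta$ into a complex of type \textup{(E1)--(E4)} in Definition~\ref{def:excluded}.
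\item $\Delta$ is obtained by gluing along faces from iterated cones over points, networks, rings and triads.
\end{enumerate}
\end{thmNoNum}

Apart from boundaries of simplices, the excluded complexes have at most six vertices. The building blocks in (d), defined in Section~\ref{sec:networks}, generalize series-parallel graphs.

Our motivation comes from Petrovi\'c and Stokes \cite{PS}, who associate a Markov degree $2^j$ with each non-zero row $j$ of the Betti diagram of the Stanley-Reisner ring $R/I_\Delta$. They found that other degrees may occur, and asked which complexes with a linear resolution have a single Markov degree \cite[Problem~6.2]{PS}. Call $\Delta$ \emph{Betti-determined} if, over every field, its set of Markov degrees is
\[
\{2^j \mid j\ge1,\ \beta_{i,i+j}(R/I_\Delta)\neq0\text{ for some }i\}.
\]
Call $\Delta$ \emph{nested} if its minimal non-faces can be listed as $A_1,\dots,A_m$ so that $A_i\setminus A_j=\{y_i\}$ for all $i<j$ and suitable vertices $y_i$.

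\begin{thmNoNum}[Theorem~\ref{thm:betti}]
Suppose that $\Delta$ is flag or contains all edges. Then $\Delta$ is Betti-determined if and only if all its Markov degrees are powers of two. For a flag complex this happens exactly when the width is at most four. For a complex containing all edges it happens exactly when $\Delta$ is nested.
\end{thmNoNum}

Every complex with a linear resolution is of one of these two kinds, and Corollary~\ref{cor:single} answers the question of \cite{PS}. The main theorem is proved in Sections~\ref{sec:structure} and~\ref{sec:moves}, and Section~\ref{sec:betti} treats Betti diagrams. In Section~\ref{sec:open} we disprove a conjecture of Engstr\"om, Kahle and Sullivant on spheres and list what remains open. None of the proofs uses a computer.

The following example shows why the answer in (c) and (d) cannot be phrased in terms of Betti numbers.

\begin{ex}
Let $\Delta_1$ be the suspension of three points and $\Delta_2$ the suspension of a path on four vertices. Both have the Betti diagram
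\begin{center}
\begin{tabular}{rrrrr}
 & 0&1&2&3\\
total: &1&4&5&2\\
0: &1&.&.&.\\
1: &.&4&2&.\\
2: &.&.&3&2
\end{tabular}
\end{center}
The complex $\Delta_1=K_{2,3}$ is a network, and its Markov degrees are $2$ and $4$. The complex $\Delta_2$ is of type (E3), and each of its Markov bases contains a move of degree $6$.
\end{ex}

\section{Tables, moves and minors}\label{sec:background}

Let $\Delta$ have vertex set $V$. A \emph{table} is a finite multiset of \emph{rows} $x\in\{0,1\}^V$, also viewed as a function on $\{0,1\}^V$. Its \emph{$F$-margin} is obtained by restricting all rows to $F\subseteq V$. A \emph{fiber} consists of all tables with given margins on the faces of $\Delta$. A \emph{move} is an integer function $m=m^+-m^-$ whose margins on all faces vanish, and its degree is the number of rows of $m^+$. It is \emph{indispensable} if $\{m^+,m^-\}$ is a fiber. The degree of an indispensable move is a Markov degree.

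Put $\eps_W(x)=(-1)^{\sum_{i\in W}x_i}$. By orthogonality of characters, the real functions with vanishing margins are spanned by the $\eps_W$ with $W\notin\Delta$. Equivalently, they are the functions
\begin{equation}\label{eq:kernel}
\eps_V\sum_A\varphi_A,
\end{equation}
where $A$ runs over the minimal non-faces and $\varphi_A$ does not depend on $x_A$. For the boundary of the simplex on $V$, the moves are the multiples of $\eps_V$, which is indispensable of degree $2^{|V|-1}$.

We write $\Delta|_W$ for an induced subcomplex and $c*\Delta$ for a cone. The \emph{graph} of $\Delta$ is its $1$-skeleton. A \emph{hole} is an induced cycle of length at least four, and an \emph{empty triangle} is a minimal non-face of size three. A \emph{minor} of $\Delta$ is obtained by deleting vertices and contracting edges. Thus the vertices of a minor are disjoint connected subsets of $V$, and some of them form a face when one face of $\Delta$ meets them all.

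\begin{lemma}\label{lem:minor}
If a minor of $\Delta$ has an indispensable move of degree $d$, then so does $\Delta$. If $\link_\Delta(v)$ has one, then $\Delta$ has one of degree $d$ or $2d$.
\end{lemma}

\begin{proof}
The first statement is standard (cf.\ \cite{DevS}). The margins detect whether $x_v=0$ in all rows, and for an edge $uv$ whether $x_u=x_v$ in all rows. So each fiber of a minor can be identified with a fiber of $\Delta$.

For the second, delete the non-neighbors of $v$ and let $m$ be the move of the link. Split a table into its slices $(T_0,T_1)$ according to $x_v$. Its fiber is determined by the link margins of $T_0$ and $T_1$ and the $\Delta|_{V-v}$-margins of $T_0+T_1$. If $m$ is a move of $\Delta|_{V-v}$, then $\{(m^+,0),(m^-,0)\}$ is a fiber. Otherwise $\{(m^+,m^-),(m^-,m^+)\}$ is a fiber.
\end{proof}

\begin{rmk}
The doubled move $(m,-m)$ is the construction of \cite{PS}. It is not minimal when $m$ is a move of $\Delta|_{V-v}$, as happens for the middle vertex of a path on three vertices. The proof of \cite[Theorem~4.4]{PS} does not address this case, and we do not use that theorem.
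\end{rmk}

\begin{lemma}\label{lem:two}
Suppose that $\Delta$ contains all edges. Let $A,B$ be minimal non-faces with $C=A\cap B\ne\emptyset$, and put $a=|A\setminus B|$, $b=|B\setminus A|$. Then $\Delta$ has an indispensable move of degree $2^{|C|}(2^{a-1}+2^{b-1}-1)$.
\end{lemma}

\begin{proof}
We may assume $V=A\cup B$. Let $m_A$ equal $\eps_A$ on the rows that vanish outside $A$, and $0$ elsewhere. Define $m_B$ likewise. The move $m=m_A-m_B$ has the stated degree.

Let $m^-+\delta$ lie in the fiber of $m^-$. By the edge margins, none of its rows has a $1$ in both $A\setminus B$ and $B\setminus A$. The $A$- and $B$-margins of $\delta$ have the form $\alpha\eps_A$ and $\beta\eps_B$. Hence $\delta-\alpha m_A-\beta m_B$ is supported on rows vanishing outside the face $C$, and so it is zero. On these rows $m^-=0$ and $\delta=(\alpha+\beta)\eps_C$, which forces $\alpha+\beta=0$. Thus $\delta=\alpha m$, and $\alpha\in\{0,1\}$.
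\end{proof}

\begin{defn}\label{def:excluded}
The \emph{excluded complexes} are the following.
\begin{enumerate}[(E1)]
\item Complexes with graph $K_4$ and at least three empty triangles.
\item Complexes with graph $K_5$ and two empty triangles that share exactly one vertex.
\item Complexes whose graph is the octahedron or the octahedron minus an edge. That is, the graph consists of a path or cycle $p_1p_2p_3p_4$ and two non-adjacent \emph{poles} $u,v$ adjacent to all $p_i$.
\item Boundaries of simplices with at least four vertices.
\end{enumerate}
A complex is \emph{tame} if it has no minor of type (E1)--(E3). A graph is tame if it is the graph of a tame complex.
\end{defn}

\begin{prop}\label{prop:sextic}
A complex that is not tame has an indispensable move of degree $6$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:two} covers (E2). In the other two cases we number six rows and identify each variable with the set of rows in which it equals $1$.

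For (E1), name the vertices $u,p_1,p_2,p_3$ so that all triangles at $u$ are empty. Let $p_i=\{i,4\}$, and let $u$ be $\{1,2,3\}$ or $\{4,5,6\}$. These two tables have equal margins and no common row. In any table of their fiber, the $p_i$ are pairs, any two of which share one element, and $u$ is a triple meeting each $p_i$ once. The last condition prevents the $p_i$ from forming a triangle. So they form a star, and there are only the two given choices for $u$.

For (E3), let
\[
p_1=\{1,2\},\quad p_2=\{4,5\},\quad p_3=\{2,3\},\quad p_4=\{5,6\},\quad v=\{1,2,4\},
\]
and let $u$ be $\{1,3,5\}$ or $\{2,4,6\}$. Adjacent $p_i$ are disjoint and $u$ meets each $p_i$ once, so the margins agree. No row is common to the two tables. In any table of the fiber we may number the rows so that $p_1,v,p_4$ are as above. Disjointness of consecutive $p_i$ then gives, in turn, $p_2\cap v=\{4\}$, $p_3\cap v\subset p_1$, $p_3\setminus v=\{3\}$ and $p_2\setminus v\subset p_4$. Up to renumbering, $p_2$ and $p_3$ are therefore as above, and again there are two choices for $u$.
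\end{proof}

\section{Networks, rings and triads}\label{sec:networks}

\begin{defn}
A \emph{network} is a graph with two \emph{terminals}, built by the rules below. A network other than an edge is \emph{open}; its terminals are non-adjacent. The parts being combined are disjoint except for the vertices named.
\begin{enumerate}[(1)]
\item An edge is a network.
\item \emph{Series composition.} The union of networks with terminals $u,w$ and $w,v$ is a network with terminals $u,v$.
\item \emph{Parallel composition.} The union of two open networks with terminals $u,v$ is a network with terminals $u,v$.
\item \emph{Cone.} If $X$ is an open network, then $y*X$ is a network with the same terminals.
\item \emph{Double cone.} If $X$ and $X'$ are open networks with terminals $1,3$ and $2,4$, then $(2*X)\cup(3*X')$ is a network with terminals $1,4$.
\end{enumerate}
A \emph{ring} is obtained from a network whose terminals have distance at least three by adding an edge between them. A \emph{closed network} is a ring or a parallel composition. We identify networks and rings with their clique complexes.

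A \emph{triad} is obtained from an empty triangle $abc$ by attaching some, all or none of three cones $a*X_a$, $b*X_b$, $c*X_c$. Here $X_a$, $X_b$, $X_c$ are open networks with terminals $\{b,c\}$, $\{a,c\}$, $\{a,b\}$.
\end{defn}

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item In a network, each vertex, and each edge that is in no triangle, lies on an induced path between the terminals.
\item Each triangle of a network or ring lies in one of the cones $y*X$ used in its construction, including the two halves of a double cone.
\item For such a cone in a closed network, each induced path between the terminals of $X$ extends to a hole on which $y$ has no further neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on the construction. Only cones create triangles. An induced path between the terminals of a part remains one under (3) and (4). Under (2) it extends by such a path in the other part, and under (5) by the vertex $4$ or $1$. The apex in (4) lies on the path $u,y,v$. In a closed network, close the path with the added edge or with an induced path in the other half.
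\end{proof}

\section{From excluded minors to networks}\label{sec:structure}

In a graph, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$, and $N[c]=N(c)\cup\{c\}$. A vertex is \emph{universal} if it is adjacent to all others. It is \emph{maximal} if $N[c]$ is not properly contained in any $N[c']$. An \emph{atom} is a connected graph that is not separated by a clique. We use three standard facts.
\begin{enumerate}[(F1)]
\item The maximal induced atoms of a graph are the bags of a tree decomposition in which adjacent bags meet in cliques \cite{Leimer}.
\item If $A$ is a maximal induced atom and $E$ is a component of the rest of the graph, then $N(E)$ is a clique. Otherwise a shortest path through $E$ between two non-adjacent vertices of $N(E)$ would enlarge $A$.
\item A connected graph with no induced path or cycle on four vertices has a universal vertex \cite{Wolk}.
\end{enumerate}

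Let $Z$ be a hole or an empty triangle, and let $D$ be a connected set disjoint from $Z$. The vertices of $Z\cap N(D)$ are the \emph{attachments} of $D$, and they cut $Z$ into arcs. We say that $D$ \emph{covers} an edge of $Z$ if this edge forms a face with some vertex of $D$.

\begin{lemma}\label{lem:gap}
In a tame complex, if $D$ has at least three attachments, then all arcs but at most one are single edges covered by $D$. In particular each attachment lies on a covered edge.
\end{lemma}

\begin{proof}
Otherwise choose an edge in each of two exceptional arcs and in a third arc. Contracting $D$ and all other edges of $Z$ gives (E1).
\end{proof}

\subsection{The underlying graph}

Let $G$ be a tame graph. A \emph{cocycle} is a set of edges that meets every triangle of $G$ in an even number of edges and some cycle in an odd number. Cycles of the latter kind are \emph{odd}. Among the shortest odd cycles choose one, $Z$, with the largest sum of vertex degrees. We call $Z$ \emph{taut}.

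A taut cycle is a hole, because a chord would give a shorter odd cycle. Its vertices are maximal, because replacing $z$ by a vertex $z'$ with $N[z']\supsetneq N[z]$ gives another odd cycle. No vertex has four neighbors on $Z$, because by Lemma~\ref{lem:gap} it would have four consecutive ones and give a shortcut. The components of $G-Z$ are the \emph{bridges} of $Z$.

\begin{lemma}\label{lem:bridges}
Let $G$ be a tame atom.
\begin{enumerate}[(1)]
\item If $c$ is maximal and $D$ is a component of $G-N[c]$, then $N(D)$ induces a disconnected graph.
\item A bridge of a taut cycle $Z$ has two non-adjacent attachments, its \emph{ends}, and at most one more, its \emph{center}, which is adjacent to both ends.
\item The center of a bridge is adjacent to all vertices of the bridge.
\item If two bridges \emph{cross}, meaning that their four ends are distinct and alternate on $Z$, then they have adjacent centers. No three consecutive vertices of $Z$ are centers.
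\item If $N(d)$ induces a disconnected graph, then every vertex lies on a hole through $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices, so (5) is available for smaller atoms.

(1) The separator $S=N(D)$ is not a clique. It has no induced path or cycle on four vertices, since $c$ and $D$ would be the poles of a minor (E3). Let $U$ be the set of universal vertices of $G[S]$. By (F3), $S\setminus U$ is disconnected. Suppose $U\neq\emptyset$.

Delete $U$ and contract $D$ to a vertex $d$. In the resulting graph let $A$ be a maximal atom containing a hole $d,a,c,b$, where $a,b$ lie in different components of $S\setminus U$. We claim that some $w\in A\cap N(c)$ is non-adjacent to some $c'\in U$. Since $c$ is maximal, there is such a $w$ in $N(c)$. Suppose $w\notin A$. By (F2), the component containing $w$ attaches to $A$ in a clique $K$, with $c\in K$ and hence $d\notin K$. The set $K\cup U$ separates $G$, so it is not a clique. Thus $K$ contains a vertex as claimed.

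Now $w\notin S$. By (5), $A$ has a hole through $d$ and $w$. This hole avoids $c$, which has three neighbors on it. Contract the interiors of its two arcs between $d$ and $w$. They become poles over the path $w,c,c',d$, which gives (E3). So $U=\emptyset$.

(2) The attachments of a bridge do not form a clique. By Lemma~\ref{lem:gap} it suffices to show that there are at most three. Otherwise let $D$ be a minimal connected set with at least four attachments. It covers three consecutive edges $z_1z_2,z_2z_3,z_3z_4$. By minimality $D$ is an induced path $x_0,\dots,x_m$, where $x_0$ covers $z_1z_2$ and $x_m$ covers $z_3z_4$. Here $m\geq1$, and every proper subpath has at most three attachments. Let $x_i$ cover $z_2z_3$. In the next two minors, $w$ denotes the contraction of $Z-\{z_2,z_3\}$.

Suppose that $x_j$ is adjacent to $z_3$ and $x_k$ to $z_2$, with $j<k$. Split $D$ between them into two paths $L,L'$. Their attachments are exactly $z_1,z_2,z_3$ and $z_2,z_3,z_4$. Contracting them gives $K_5$ with empty triangles $\{w,L,z_3\}$ and $\{w,L',z_2\}$, which is (E2). So there are no such $j,k$. If $0<i<m$, contract $L=\{x_0,\dots,x_{i-1}\}$ and $L'=\{x_{i+1},\dots,x_m\}$. Then $w$ and $x_i$ are poles over the path $L,z_2,z_3,L'$, which is (E3). By symmetry we may therefore assume $i=0$.

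Put $c=z_2$. Let $D_0$ be the component of $G-N[c]$ containing $Z_0=Z-\{z_1,c,z_3\}$. It contains $x_1,\dots,x_m$, so $N(D_0)$ contains the path $z_1,x_0,z_3$. By (1), some $s\in N(D_0)$ lies in another component of $N(D_0)$. Take a path $P$ that starts at $s$, has its other vertices in $D_0\setminus Z$, and has a neighbor $z\in Z_0$. It attaches at $c$ but covers no edge at $c$. By Lemma~\ref{lem:gap} its only attachments are $c$ and $z$. On the hole obtained from $Z$ by replacing $c$ with $x_0$, the set $P\cup\{c\}$ has the four attachments $z_1,x_0,z_3,z$. It covers no edge at $z$, contrary to Lemma~\ref{lem:gap}.

(3) Let the bridge $B$ have ends $p,q$ and center $c$, and suppose that $c$ has a non-neighbor in $B$. Contract $Z-\{p,c,q\}$ to a vertex $z$. Let $A$ be a maximal atom, containing a hole through $z$, of the graph on $B\cup\{p,q,z\}$. Then $c$ has a non-neighbor $k\in A\cap B$. Indeed, a non-neighbor outside $A$ lies in a component that attaches to $A$ in a clique $K\not\ni z$, and the separator $K\cup\{c\}$ of $G$ is not a clique.

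By (5), $A$ has a hole $Z'$ through $z$ and $k$. By Lemma~\ref{lem:gap}, the only neighbors of $c$ on $Z'$ are $p$ and $q$. Let $D\subsetneq B$ be the component of $G-N[c]$ containing $Z'-\{p,z,q\}$. Then $N(D)$ consists of $p$, $q$ and at least one vertex of $B$. For each $s\in N(D)\cap B$, contract $D$ and apply Lemma~\ref{lem:gap} to the hole $z,p,D,q$ and the set $\{c,s\}$. It shows that $s$ is adjacent to $p$ and $q$. So $N(D)$ is connected, contrary to (1).

(4) Suppose that $B$ has only the attachments $p,q$ and crosses $B'$. Form a hole from an induced $p$--$q$ path through $B$ and one $p$--$q$ arc of $Z$. The union of $B'$ and the interior of the other arc is connected and has at least three attachments on this hole. It has none inside $B$, so it covers the whole first arc. The two extreme edges of that arc can only be covered by $B'$. Thus $B'$ attaches at $p$ and $q$ as well as at its ends, contrary to (2). Hence crossing bridges have centers, and these are clearly adjacent.

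If bridges $B_2,B_3,B_4$ have consecutive centers $z_2,z_3,z_4$, then $z_3$ and $Z-\{z_2,z_3,z_4\}$ are poles over the path $B_2,\ B_3\cup\{z_2\},\ z_4,\ B_4$. This is (E3).

(5) For a bridge $B$ with ends $p,q$, let $H_B$ be $G[B\cup\{p,q\}]$ together with a new vertex $z$ adjacent to $p$ and $q$. It is a proper minor of $G$, hence tame. It is also an atom. Indeed, a clique $K$ separating $H_B$ would cut off a subset of $B$. By (3), $K-z$ together with the center of $B$, if there is one, would then be a clique separating $G$.

The edges from $d$ to one component of $N(d)$ form a cocycle. A taut cycle $Z$ for it passes through $d$, and $d$ is not a center, by (3). Let $x$ lie in a bridge $B$. By induction $H_B$ has a hole through $z$ and $x$. Replace $z$ by an arc of $Z$ that joins the ends of $B$, contains $d$, and avoids the center of $B$.
\end{proof}

\begin{prop}\label{prop:graph}
A tame atom $Y$ without universal vertices is a closed network. If an edge $uv$ of $Y$ lies in no triangle, then removing it leaves a network with terminals $u,v$. If a vertex $z$ has degree two, then $Y-z$ is a network whose terminals are the neighbors of $z$.
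\end{prop}

\begin{proof}
Let $Z$ be a taut cycle. By induction, applied to $H_B$, each bridge together with its ends is an open network. We first show the following. \emph{If $Q$ is a subpath of $Z$ whose ends are not centers, then $Q$ together with any family of bridges attached only to $Q$ is a network, whose terminals are the ends of $Q$.}

By Lemma~\ref{lem:bridges}(3), the bridges with a given center replace two edges of $Q$ by a cone over their parallel composition. Two adjacent centers replace three edges by a double cone. A bridge without a center crosses no other bridge. So its ends are not centers, and the subpaths of $Q$ spanned by such bridges are nested or edge-disjoint. We can therefore add these bridges by parallel composition, shortest span first, and finish by series composition.

An edge in no triangle is a cocycle by itself, and its ends are not centers. The edges at a vertex of degree two are of this kind. Taking $Q=Z-uv$ or $Q=Z-z$ proves the last two statements.

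For the first statement, choose a maximal vertex $c$ and a component $D$ of $Y-N[c]$. By Lemma~\ref{lem:bridges}(1), the edges from $D$ to one component of $N(D)$ form a cocycle, so a taut cycle $Z$ exists. If it has no bridges, then $Y$ is a ring. If there are adjacent centers, let $p,q$ be their two other neighbors on $Z$. Otherwise let $p,q$ be the ends of any bridge. By Lemma~\ref{lem:bridges}(4), $p$ and $q$ are not centers, and each bridge attaches within one of the two $p$--$q$ arcs. So $Y$ is a union of two networks with terminals $p,q$. Either both are open, or one is a double cone and the other an edge.
\end{proof}

Deleting a universal vertex from an atom leaves an atom. Hence a tame atom is complete or an iterated cone over a closed network.

\subsection{The general case}

In this subsection $\Delta$ has no excluded minor. By (E4), its minimal non-faces are non-edges and empty triangles.

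\begin{lemma}\label{lem:atom}
Suppose that the graph of $\Delta$ is an atom and that $\Delta$ has an empty triangle. Then some edge $\sigma=uv$ lies in all empty triangles, and the set $U$ of common neighbors of $u$ and $v$ consists of universal vertices. Removing $U$ and the edge $\sigma$ from the graph leaves either just $u,v$ or an open network with terminals $u,v$.
\end{lemma}

\begin{proof}
First let the graph be complete. Suppose that two empty triangles are disjoint. By (E2) their six vertices contain no third one, so these vertices induce the join of the two triangle boundaries. Contracting an edge between the two gives the boundary of a simplex on five vertices, which is excluded. So, by (E2) again, any two empty triangles share an edge. By (E1) they all share the same edge.

Now let the graph be an iterated cone, with set of apexes $U$, over a closed network $Y$ without universal vertices. Let $\tau$ be an empty triangle. If we contract all but three edges of a hole $Z$, it becomes an empty triangle $\bar Z$. Suppose that $\tau$ meets $Z$ in at most an edge. Then $\tau$ remains an empty triangle, provided that we keep $\tau\cap Z$ when it is an edge, and keep both edges at $\tau\cap Z$ when it is a vertex. We always contract in this way.

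Suppose that $\tau\cap Y$ lies in a triangle of $Y$. Among the cones in the construction of $Y$, choose a minimal one, $y*X$, such that each vertex of $\tau$ lies in it or is adjacent to all of it. Then $\tau\cap X$ lies in no triangle of $X$. By Lemma~\ref{lem:paths}, it lies on an induced path $Q$ between the terminals of $X$, and $Q$ extends to a hole $Z$ on which $y$ has no further neighbors. Contract $Z$, keeping two edges of $Q$ and one edge $e$ outside $Q$. The graph on $\bar Z\cup\tau\cup\{y\}$ is complete. Its empty triangles $\bar Z$, $e\cup\{y\}$ and $\tau$ have no common edge, contrary to the first paragraph.

If $\tau$ has at most one vertex in $Y$, contract a hole of $Y$ containing $\tau\cap Y$. Then $\bar Z$ and $\tau$ give the same contradiction. So $\tau\cap Y$ is an edge $\sigma$ in no triangle of $Y$, and $Y-\sigma$ is a network by Proposition~\ref{prop:graph}. Suppose that another empty triangle $\tau'$ gives an edge $\sigma'\neq\sigma$. By Lemma~\ref{lem:paths}(a), some hole $Z$ of $Y$ contains both edges. Then $\bar Z,\tau,\tau'$ have no common edge, again a contradiction.
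\end{proof}

\begin{prop}\label{prop:prime}
Suppose that no face of $\Delta$, including the empty face, separates its graph. Then $\Delta$ is an iterated cone over a point, a closed network or a triad.
\end{prop}

\begin{proof}
For flag complexes this is Proposition~\ref{prop:graph}, so assume that there is an empty triangle. Take the tree of atoms from (F1). The intersection of two adjacent atoms, which we call a \emph{separator}, is not a face and so contains an empty triangle. Lemma~\ref{lem:atom} therefore provides $\sigma_A$ and $U_A$ for every atom $A$.

A connected set \emph{caps} an empty triangle $\tau$ if it covers all three edges. A connected set $D$ adjacent to all vertices of $\tau$ can be used to \emph{fill} $\tau$: by Lemma~\ref{lem:gap} it covers an edge, and we contract it into the opposite vertex. By (E4), no set disjoint from and non-adjacent to such a $D$ caps $\tau$.

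\emph{Step 1: removing caps.} Let a vertex $c$ cap an empty triangle, and let $A$ be an atom containing both. Then $c\in U_A$ and $\sigma_A\cup\{c\}$ is a face, so $c$ is a cone point of $\Delta|_A$. Let $A'$ be an adjacent atom. The set $A'\setminus A$ is connected and adjacent to every vertex of $A\cap A'$, because $A'$ is an atom. Since $c$ caps an empty triangle in $A\cap A'$, it follows that $c\in A'$. Continuing along the tree, $c$ is a cone point of $\Delta$, and deleting it preserves the hypothesis. So we may assume that no vertex caps an empty triangle. Then $\sigma_A\cup\{y\}$ is an empty triangle for every $y\in U_A$, and $\sigma_A$ is a facet of $\Delta|_A$.

\emph{Step 2: suppose that an edge $\sigma=uv$ of an empty triangle $\tau$ is a facet of $\Delta$.} In an atom $A\supsetneq\tau$, Lemma~\ref{lem:atom} shows that the edges of $\tau$ other than $\sigma_A$ lie in larger faces. So $\sigma_A=\sigma$, and if $A=\tau$ we may choose $\sigma_A=\sigma$. Each separator in $A$ contains an empty triangle through $\sigma$. Continuing along the tree, $\sigma_A=\sigma$ for all atoms.

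In each atom the set $A\setminus(U_A\cup\sigma)$, if non-empty, is connected and meets no other atom. Contract each such set to a vertex, and let $K$ be the graph then induced on the vertices other than $u,v$. It is connected, since $\sigma$ is a face. Every vertex and every edge of $K$ forms a face with $u$ and with $v$. If $x_1x_2x_3x_4$ were an induced path or cycle in $K$, contracting $x_1$ and $x_4$ into $u$ would give the boundary of the simplex on $u,v,x_2,x_3$. By (F3), each connected induced subgraph of $K$ has a universal vertex. If the subgraph has at least two vertices, we can choose an uncontracted one, because the neighbors of a contracted vertex form a clique of uncontracted vertices.

By induction, each connected induced subgraph of $K$ yields an open network with terminals $u,v$ when the contractions are undone. For a single vertex this follows from Lemma~\ref{lem:atom}, and otherwise we get a cone over a parallel composition of smaller ones. Thus for any uncontracted universal vertex $a$ of $K$ we have
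\[
\Delta=(a*X)\cup\{\sigma\},
\]
where $X$ is an open network with terminals $u,v$ or consists of these two points. This is a triad.

\emph{Step 3.} A separator with at least four vertices contains two empty triangles, so $\sigma_A=\sigma_{A'}$ for its two atoms. If all separators are of this kind, Step 2 applies.

Otherwise an empty triangle $\tau$ separates the graph. Each component $D$ of the rest is adjacent to all of $\tau$, and so none of them caps $\tau$. By Lemma~\ref{lem:gap}, $D$ covers all edges of $\tau$ except one, say $uv$. Let $a$ be the third vertex. No face separates $\Delta|_{D\cup\tau}$, since it would separate $\Delta$. So Step 2 applies to this subcomplex and the edge $uv$.

The vertex $a$ is universal in the corresponding graph $K$. Otherwise $K$ has an induced path $a,x_2,x_3$. Contracting $x_3$ into $u$ and filling $\tau$ with another component then gives the boundary of the simplex on $u,v,a,x_2$. Hence $\Delta|_{D\cup\tau}=(a*X)\cup\{uv\}$ for an open network $X$. Components with the same vertex $a$ combine by parallel composition, so $\Delta$ is a triad.
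\end{proof}

\section{Constructing the Markov bases}\label{sec:moves}

An \emph{$r$-step} replaces $r$ rows of a table by $r$ rows without leaving the fiber. Call $\Delta$ \emph{quartic} if all its fibers are connected by $2$-steps and $4$-steps. By \cite{DS}, this means that $I_{M(\Delta)}$ is generated in degrees $2$ and $4$.

We use the standard gluing rules \cite{Dobra,DobS,HS}. Let $V=V_1\cup V_2$ and $S=V_1\cap V_2$. Tables on $V_1$ and $V_2$ with equal $S$-margins are the margins of a table on $V$, and any two such tables are connected by $2$-steps. A replacement of $r$ rows of the $V_1$-margin that preserves the $S$-margin lifts to a replacement of $r$ rows that preserves the $V_2$-margin. In particular, gluing quartic complexes along a face gives a quartic complex. A cone over a quartic complex is quartic, since its two slices vary independently.

For a network $X$ with terminals $u,v$, let $t$ count the rows with $x_u=x_v=1$. Call $X$ \emph{slow} if
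\begin{enumerate}[(S1)]
\item the complex $X\cup\{uv\}$ is quartic, and
\item every fiber of $X$ is connected by $2$-steps and by moves that preserve $t$.
\end{enumerate}
This is the inductive hypothesis of \cite{KNP}, and a case of the slow-varying condition of \cite{EKS}. A slow network is quartic. A $2$-step changes $t$ by at most one. So the values of $t$ on a fiber of a slow network form an interval, and any two consecutive values are taken by two tables that differ by a $2$-step.

Suppose that $\Delta$ is the union of $\Delta|_B$ and of complexes $\Delta_i$ that are disjoint outside $B$. Suppose that each $\Delta_i$ is a slow network or a cone over one, and that the set $S_i$ of its vertices in $B$ consists of the terminals and, for a cone, the apex. The \emph{parameter} of a network is $t$. The parameters of a cone are the values of $t$ in its two slices. Fix a fiber of $\Delta$, and call the $B$-margins of its tables \emph{cores}. By the gluing rules, the cores are the tables in a fiber of $\Delta|_B$ whose parameters lie in certain intervals.

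\begin{lemma}\label{lem:lift}
Two tables with the same core are connected by $2$-steps and $4$-steps that preserve the core. If two cores differ by an $r$-step that changes each parameter by at most one, then they are the cores of two tables that differ by an $r$-step.
\end{lemma}

\begin{proof}
For the first claim, apply (S1) to each slice of each $\Delta_i$, lift the steps, and finish with $2$-steps.

For the second, let the step replace the rows $\rho$ by $\rho'$. On each $\Delta_i$ choose two tables with the required margins and parameters that differ by one $2$-step for each changed parameter. The rows removed and added by these $2$-steps have distinct restrictions to $S_i$, and these restrictions make up the change in the $S_i$-margin. So they occur among the restrictions of $\rho$ and $\rho'$, respectively. The other rows of $\rho$ and $\rho'$ have equal $S_i$-margins. We can therefore glue both cores to the chosen tables so that only the rows over $\rho$ and $\rho'$ differ.
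\end{proof}

We also need a familiar fact about systems of difference constraints (cf.\ \cite{FK}).

\begin{lemma}\label{lem:potential}
Let $\Omega$ be the set of integer solutions of inequalities $h_i-h_j\le c_{ij}$, one for each arc $(i,j)$ of a digraph. The nodes can be partitioned into strongly connected blocks with the following property. Fix any block. Then, up to adding a constant vector, any two points of $\Omega$ are connected within $\Omega$ by repeatedly adding $\pm1$ on one of the other blocks.
\end{lemma}

\begin{proof}
A directed cycle whose inequalities are all tight at one point of $\Omega$ is tight at every point. So the strong components of the digraph of tight arcs do not depend on the point, and we take them as the blocks. Let $h,h'$ agree on the fixed block. Since $\max(h,h')\in\Omega$, we may assume $h\le h'$ and $h\ne h'$. No arc tight at $h$ leaves the set where $h<h'$. This set therefore contains a block that no tight arc leaves. Add $1$ on that block and repeat.
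\end{proof}

\begin{prop}\label{prop:slow}
Every network is slow. Networks, rings and triads are quartic.
\end{prop}

\begin{proof}
A triad made from slow networks is quartic. Indeed, take $B=\{a,b,c\}$. Consecutive cores differ by $\eps_B$, which is a $4$-step changing each parameter by one, so Lemma~\ref{lem:lift} applies. Rings are covered by (S1). It remains to prove by induction that networks are slow. For an edge this is trivial.

\emph{Cone.} Condition (S1) concerns a triad, and (S2) holds in each slice.

\emph{Parallel composition.} Both conditions follow from Lemma~\ref{lem:lift} with $B=\{u,v\}$.

\emph{Condition \textup{(S2)} for series compositions and double cones.} Here the network is glued from two parts $\Delta_1\ni u$ and $\Delta_2\ni v$ along a face $F$, which is $\{w\}$ or $\{2,3\}$. The fibers of $\Delta_1$ are connected by $2$-steps and by moves preserving the margin on $F\cup\{u\}$. The former lift to $2$-steps. The latter lift to moves preserving the joint margin of $u$ and the vertices of $\Delta_2$, hence preserving $t$. The same holds for $\Delta_2$, and the gluing rules give (S2).

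\emph{Condition \textup{(S1)} for a series composition.} Take $B=\{u,w,v\}$. The $uv$-margin is fixed, so a core is determined by its slice $x_w=1$, a $2\times2$ table with fixed total. Write the changes in its entries $00,01,11,10$ as
\[
h_1-h_2,\qquad h_2-h_3,\qquad h_3-h_4,\qquad h_4-h_1 .
\]
The two parameters then change by $h_3-h_1$ and $h_2-h_4$, so Lemma~\ref{lem:potential} applies. Adding $\pm1$ on a block changes $x_w$ in two or four rows, and each parameter by at most one. Now use Lemma~\ref{lem:lift}.

\emph{Condition \textup{(S1)} for a double cone.} Take $B=\{1,2,3,4\}$, so that $\Delta|_B$ is a $4$-cycle. By \eqref{eq:kernel}, the cores differ from a fixed one by
\[
\eps_B(x)\bigl(f(x_2,x_4)-g(x_1,x_3)\bigr),
\]
where $f$ and $g$ can be taken integral. We apply Lemma~\ref{lem:potential} to the eight values of $f$ and $g$. Non-negativity of the core gives exactly one arc between each $f$-node and each $g$-node. The parameters change by $\pm(f(i,0)-f(i,1))$ and $\pm(g(0,i)-g(1,i))$. Their bounds give two opposite arcs along each edge of a perfect matching of the $f$-nodes, and of one of the $g$-nodes.

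Fix a largest block. Any other block has $p$ $f$-nodes and $q$ $g$-nodes with $p+q\le4$. It is strongly connected, so $\{p,q\}$ is none of $\{1,1\}$, $\{3,0\}$, $\{4,0\}$, $\{3,1\}$. In the last case an unmatched node would lie on only one arc of the block. Thus $p+q=1$ or $2\in\{p,q\}$. Adding $\pm1$ on the block changes $p(4-q)+q(4-p)\in\{4,8\}$ entries of the core by $\pm1$. This is a $2$-step or a $4$-step, and it changes each parameter by at most one. Lemma~\ref{lem:lift} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For a simplicial complex $\Delta$ the following are equivalent.
\begin{enumerate}[(a)]
\item The Markov width of $\Delta$ is at most four.
\item $I_{M(\Delta)}$ is generated in degrees $2$ and $4$.
\item $\Delta$ has no minor of type \textup{(E1)--(E4)}.
\item $\Delta$ is obtained by gluing along faces from iterated cones over points, networks, rings and triads.
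\end{enumerate}
If these conditions fail, then $\Delta$ has an indispensable move of degree $6$, or of degree $2^k$ with $k\geq3$. In particular the Markov width is never $3$ or $5$.
\end{theorem}

\begin{proof}
If (c) fails, Lemma~\ref{lem:minor} and Proposition~\ref{prop:sextic} give the indispensable move. So (a) implies (c). Splitting along separating faces and applying Proposition~\ref{prop:prime} shows that (c) implies (d). By Proposition~\ref{prop:slow}, (d) implies (b), and (b) implies (a).
\end{proof}

\section{From Markov degrees back to Betti diagrams}\label{sec:betti}

By Hochster's formula \cite[Corollary~5.12]{MS}, row $j\geq1$ of the Betti diagram is non-zero if and only if $\widetilde H_{j-1}(\Delta|_W)\neq0$ for some $W$.

\begin{prop}\label{prop:four}
A complex of Markov width at most four is Betti-determined.
\end{prop}

\begin{proof}
Every induced subcomplex satisfies Theorem~\ref{thm:main}(d). It is thus assembled from cones by gluing along contractible or discrete subcomplexes, and has no homology above degree one. So only rows $1$ and $2$ and degrees $2$ and $4$ can occur.

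Row $1$ and degree $2$ both occur exactly when there is a non-edge, since a table with two rows is determined by its two-way margins. If there is a hole or an empty triangle, then row $2$ occurs, and so does degree $4$, by Lemma~\ref{lem:minor}. Otherwise $\Delta$ is decomposable and neither occurs.
\end{proof}

\begin{theorem}\label{thm:betti}
Suppose that $\Delta$ is flag or contains all edges. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Delta$ is Betti-determined.
\item All Markov degrees of $\Delta$ are powers of two.
\item $\Delta$ has width at most four (if it is flag), or $\Delta$ is nested (if it contains all edges).
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). A flag complex satisfying (b) is tame, and all its separating cliques are faces. By Proposition~\ref{prop:graph} it satisfies Theorem~\ref{thm:main}(d). With Proposition~\ref{prop:four} this settles the flag case. From now on $\Delta$ contains all edges.

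\emph{\textup{(c)} implies \textup{(a)}.} The colon ideal $(x_{A_1},\dots,x_{A_{j-1}}):x_{A_j}$ is generated by variables. Iterated mapping cones of Koszul complexes show that the non-zero rows of positive index are the numbers $|A_j|-1$. Each degree $2^{|A_j|-1}$ occurs by Lemma~\ref{lem:minor}.

It remains to see that primitive (Graver) moves have no other degrees. We use induction on $|V|$, allowing non-faces of any positive size; the two steps are the Lawrence and ghost operations of \cite{BS,BO}. If $|A_1|\geq2$, some vertex $v$ lies in every $A_j$. The moves are then the pairs $(m,-m)$, where $m$ is a move for the non-faces $A_j-v$. If $A_1=\{y\}$, a primitive move either has degree one, or its margin on $V-y$ is a primitive move of the same degree for the remaining non-faces.

\emph{\textup{(b)} implies \textup{(c)}.} We first show that no two minimal non-faces $A,B$ have both $|A\setminus B|\geq2$ and $|B\setminus A|\geq2$. If they intersect, this follows from Lemma~\ref{lem:two}. If they are disjoint, restrict to $V=A\cup B$. Any other minimal non-face meets both. By the intersecting case, and because all three have size at least three, it omits exactly one vertex from each. By \eqref{eq:kernel} every move is $\eps_V\varphi$ with
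\[
\varphi=f(x_A)-g(x_B)+\sum_{a\in A,\,b\in B}\lambda_{ab}x_ax_b .
\]
Let $P\subset\{0,1\}^A$ consist of the two points that vanish outside one chosen vertex, and define $Q\subset\{0,1\}^B$ likewise. Put $m=\eps_V(\one_P-\one_Q)$, and let $m^-+\eps_V\varphi$ lie in the fiber of $m^-$.

By the edge margins, $\varphi=0$ on $P^c\times Q^c$. Both $P^c$ and $Q^c$ are affinely spanning, so all $\lambda_{ab}$ vanish and we may take $f=0$ on $P^c$ and $g=0$ on $Q^c$. The four values of $\eps_V\varphi$ on $P\times Q$ are non-negative and sum to zero, so they vanish. Hence $\eps_V\varphi$ is a multiple of $m$, and $m$ is indispensable. Its degree $2^{|A|}+2^{|B|}-4$ is not a power of two.

Now list the minimal non-faces by increasing size, so that $|A_i\setminus A_j|=1$ for $i<j$. Suppose that $\Delta$ is not nested. Let $A$ be the first $A_i$ for which there are later non-faces $B,B'$ with
\[
A\setminus B=\{y\}\neq\{y'\}=A\setminus B' .
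\]
Choose them with $|B|\le|B'|$, minimizing first $|B'|$ and then $|B|$. Then $B\setminus B'=\{y'\}$, so there are disjoint sets $C,E\neq\emptyset$ and $F$ with
\[
A=C\cup\{y,y'\},\qquad B=C\cup\{y'\}\cup E,\qquad B'=C\cup\{y\}\cup E\cup F.
\]
Restrict to $V=B'\cup\{y'\}$. This set contains no non-face earlier than $A$, since each of those has a vertex that is missing from all later ones.

Let $N\subseteq A\cup B$ be a minimal non-face other than $A$ and $B$. It contains $y$, so it omits one other vertex of $A$. If it omits $y'$, then $N=B'$ and $F=\emptyset$. If it omits $c\in C$, then $|N|\le|B|$. The choice of $B,B'$ forces $|N|=|B|=|B'|$, so $F=\emptyset$ and $N=V-c$.

If $F=\emptyset$, choose $w\in C$ and $e\in E$. The link of $(C-w)\cup(E-e)$ is of type (E1), with three empty triangles at $w$. By Lemma~\ref{lem:minor} there is a Markov degree $6\cdot2^k$, contrary to (b).

If $F\neq\emptyset$, the only minimal non-faces of $\link_\Delta(y')$ inside $C\cup\{y\}\cup E$ are $C\cup\{y\}$ and $C\cup E$. Put $\psi=x_y-\one_{x_E=0}$. Define a move $m$ by its slices at $y'$:
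\[
m_1=\eps_{B'}\one_{x_F=0}\,\psi,\qquad m_0=\eps_{B'}-m_1 .
\]
Let $m^-+\delta$ lie in the fiber of $m^-$. The edge margins show that $\delta_1$ vanishes where $x_F\ne0$. By \eqref{eq:kernel},
\[
\delta_1=\eps_{B'}\one_{x_F=0}\bigl(h(x_E)+\lambda x_y\bigr),\qquad \delta_0=\kappa\eps_{B'}-\delta_1 .
\]
Flipping a coordinate in $C$ changes the signs of both $m$ and $\delta$. So $\delta$, being non-negative wherever $m$ vanishes, vanishes there too. Looking at the zeros of $\psi$ gives $h=-\lambda\one_{x_E=0}$, and looking at the zeros of $1-\psi$ gives $\kappa=\lambda$. Thus $\delta=\lambda m$ and $m$ is indispensable. Its degree is $2^{|C|}(2^{|E|+|F|}+1)$, again contrary to (b).
\end{proof}

For graphical models the proof gives a dichotomy: either the ideal is generated in degrees $2$ and $4$, or it has an indispensable generator of degree $6$.

\subsection{Linear resolutions}

We can now answer \cite[Problem~6.2]{PS}, including its request for a condition on the Betti numbers.

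\begin{cor}\label{cor:single}
Let $\Delta$ be a complex other than a simplex. The following are equivalent.
\begin{enumerate}[(a)]
\item $I_{M(\Delta)}$ is generated in a single degree.
\item $\Delta$ is decomposable, or $I_\Delta=x_\sigma\cdot(x_{y_1},\dots,x_{y_m})$ for a set $\sigma$ and vertices $y_i\notin\sigma$.
\item $I_\Delta$ has a $k$-linear resolution, and either $k=2$ or the projective dimension of $R/I_\Delta$ equals the number of generators of $I_\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
A minimal non-face of size $k$ gives the Markov degree $2^{k-1}$. Under (a), all minimal non-faces therefore have the same size $k$. For $k=2$ the equivalences are the theorems of \cite{Dobra,GMS} and of Fr\"oberg \cite{Fr}. For $k\geq3$, the nested families of $k$-sets are those in (b), so (a) and (b) are equivalent by Theorem~\ref{thm:betti}.

The second ideal in (b) is resolved by a Koszul complex, which gives (c). Conversely, suppose that there are $m$ generators and that the projective dimension is $m$. Then the last term of the Taylor complex survives, so each generator has a variable that divides no other generator. By linearity the least common multiple of the generators has degree $k+m-1$. The remaining $k-1$ variables therefore divide every generator.
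\end{proof}

\section{Larger degrees and open problems}\label{sec:open}

Engstr\"om, Kahle and Sullivant conjectured that a triangulated $n$-sphere has Markov width at most $2^{n+1}$ \cite[Conjecture~5.6]{EKS}. This is the degree predicted by the last row of its Betti diagram. The conjecture fails for every $n\geq3$.

\begin{ex}
Let $\Delta$ be the join of the boundaries of simplices on sets $A$ and $B$ with $|A|=3$ and $|B|=n$. It is an $n$-sphere. With $P$ and $Q$ as in the proof of Theorem~\ref{thm:betti}, put $m=\eps_V(\one_P-\one_{Q^c})$.

Let $m^-+\eps_V(f-g)$ be a table. Each zero of $m$ lies in a $2\times2$ block of zeros whose two $A$-parts have opposite parity, as do its two $B$-parts. On such a block $\eps_V(f-g)$ is non-negative and sums to zero, so it vanishes. Hence $\eps_V(f-g)$ is a multiple of $m$, and $m$ is indispensable. Its degree is $3\cdot2^n-4>2^{n+1}$. For instance, the $3$-sphere of this form on six vertices needs a move of degree $20$.
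\end{ex}

Our results do not decide when a complex is Betti-determined if it has both non-edges and larger minimal non-faces and its Betti diagram extends beyond row $2$. Proposition~\ref{prop:graph} does restrict the graph of such a complex. The main difficulty left is gluing along cliques that are not faces.

\begin{problem}
Classify all complexes whose Markov degrees are powers of two.
\end{problem}

A variable with $2^k$ states can be replaced by $k$ binary variables that lie in the same facets. Theorem~\ref{thm:main} therefore covers all models in which each number of states is a power of two.

\begin{problem}
Characterize Markov width four for arbitrary numbers of states.
\end{problem}

Finally, Theorem~\ref{thm:main} suggests that bounded width may always be governed by small obstructions.

\begin{problem}
For each $k$, is Markov width at most $k$ characterized by finitely many excluded complexes, when links are allowed along with deletions and contractions?
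\end{problem}

\begin{thebibliography}{99}

\bibitem{BO} D.~I. Bernstein and C.~O'Neill, \emph{Unimodular hierarchical models and their Graver bases}, J. Algebr. Stat. \textbf{8} (2017), 29--43.

\bibitem{BS} D.~I. Bernstein and S.~Sullivant, \emph{Unimodular binary hierarchical models}, J. Combin. Theory Ser. B \textbf{123} (2017), 97--125.

\bibitem{DevS} M.~Develin and S.~Sullivant, \emph{Markov bases of binary graph models}, Ann. Comb. \textbf{7} (2003), 441--466.

\bibitem{DS} P.~Diaconis and B.~Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. \textbf{26} (1998), 363--397.

\bibitem{Dobra} A.~Dobra, \emph{Markov bases for decomposable graphical models}, Bernoulli \textbf{9} (2003), 1093--1108.

\bibitem{DobS} A.~Dobra and S.~Sullivant, \emph{A divide-and-conquer algorithm for generating Markov bases of multi-way tables}, Comput. Statist. \textbf{19} (2004), 347--366.

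\bibitem{EKS} A.~Engstr\"om, T.~Kahle and S.~Sullivant, \emph{Multigraded commutative algebra of graph decompositions}, J. Algebraic Combin. \textbf{39} (2014), 335--372.

\bibitem{FK} S.~Felsner and K.~Knauer, \emph{ULD-lattices and $\Delta$-bonds}, Combin. Probab. Comput. \textbf{18} (2009), 707--724.

\bibitem{Fr} R.~Fr\"oberg, \emph{On Stanley-Reisner rings}, Topics in Algebra, Banach Center Publ. \textbf{26}, Part 2 (1990), 57--70.

\bibitem{GMS} D.~Geiger, C.~Meek and B.~Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. \textbf{34} (2006), 1463--1492.

\bibitem{HS} S.~Ho\c{s}ten and S.~Sullivant, \emph{Gr\"obner bases and polyhedral geometry of reducible and cyclic models}, J. Combin. Theory Ser. A \textbf{100} (2002), 277--301.

\bibitem{KNP} D.~Kr\'al', S.~Norine and O.~Pangr\'ac, \emph{Markov bases of binary graph models of $K_4$-minor free graphs}, J. Combin. Theory Ser. A \textbf{117} (2010), 759--765.

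\bibitem{Leimer} H.-G. Leimer, \emph{Optimal decomposition by clique separators}, Discrete Math. \textbf{113} (1993), 99--123.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{PS} S.~Petrovi\'c and E.~Stokes, \emph{Betti numbers of Stanley-Reisner rings determine hierarchical Markov degrees}, J. Algebraic Combin. \textbf{37} (2013), 667--682; arXiv:0910.1610.

\bibitem{Wolk} E.~S. Wolk, \emph{The comparability graph of a tree}, Proc. Amer. Math. Soc. \textbf{13} (1962), 789--795.

\end{thebibliography}

\end{document}
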